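\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dm}{\,{\rm d}\mathfrak m}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{[\![#1]\!]_t}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Gradient estimates up to the critical radius]{The Eells--Sampson inequality and gradient estimates up to the critical radius for harmonic maps into singular spaces}
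\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bochner inequality of Eells and Sampson for the energy density of a harmonic map from an $RCD(K,N)$-space into a $CAT(\kappa)$-space, with the full Hessian term and the exact curvature terms. We deduce that, for $N\le6$, Yau's gradient estimate holds uniformly for maps into balls of radius $\rho\le\pi/(2\sqrt\kappa)$, the endpoint included. This is false in every dimension $n\ge7$. For $N>6$ we prove the estimate with the factor $(\cos\sqrt\kappa\rho)^{-(1-1/N)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Yau's gradient estimate was extended to harmonic maps by Cheng \cite{Cheng}, for simply connected targets of non-positive curvature, and by Choi \cite{Choi}, for maps into a regular ball. Zhang, Zhong and Zhu then removed the smoothness of the target. Below, $K^-=\max\{-K,0\}$, and $\pi/(2\sqrt\kappa)=\infty$ when $\kappa\le0$.

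\begin{thm}[\cite{ZZZ}]\label{old}
Let $M$ be an $n$-manifold with $Ric\ge K$, and let $X$ be a $CAT(\kappa)$-space, $\kappa\ge0$. Let $u$ be a harmonic map from a neighborhood of $\overline{B_{2R}}\subset M$ into a ball of $X$ of radius $\rho<\pi/(2\sqrt\kappa)$. Then $\sup_{B_{R/2}}\Lip u\le C\rho/R$, where $C$ depends on $n$ and $K^-R^2$ and, if $\kappa>0$, also on $\sqrt\kappa\rho$.
\end{thm}

The smoothness of the domain has since been removed as well. For $RCD(K,N)$ domains, this is due to Mondino--Semola \cite{MS} and Gigli \cite{G22} when $\kappa=0$, and to Gennaioli--Gigli--Zhang--Zhu \cite{GGZZ} together with Gennaioli \cite{Gen} when $\kappa>0$.

Throughout, $(M,d,\m)$ is an $RCD(K,N)$-space with $1<N<\infty$ and essential dimension $n\le N$, and $(X,d_X)$ is a complete $CAT(\kappa)$-space. We write $g_u$ for the pull-back tensor of a map $u$, and $e_u=|du|^2=\tr g_u$ for its energy density. Norms of tensors are Hilbert--Schmidt norms. Harmonic maps are locally Lipschitz local minimizers of the energy; see Subsection \ref{ssmaps}.

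\subsection{Yau's gradient estimates up to the critical radius}

In all the results above, a positively curved target requires the image to stay away from the critical radius $\pi/(2\sqrt\kappa)$. Our first theorem removes this hypothesis in every dimension in which it can be removed.

\begin{thm}\label{grad}
Let $\kappa\ge0$, and let $u:B_R(x_0)\to X$ be harmonic, with image in an open ball $B_\rho(Q)$ of radius $\rho\le\pi/(2\sqrt\kappa)$. Then
\[
\sup_{B_{R/2}(x_0)}\Lip u\le\esssup_{B_{R/2}(x_0)}|du|\le C_N\,\rho\Big(\frac1R+\sqrt{K^-}\Big)\cdot
\begin{cases}1,&N\le6,\\ (\cos\sqrt\kappa\rho)^{-(1-1/N)},&N>6,\end{cases}
\]
where $C_N$ depends only on $N$.
\end{thm}

Letting $R\to\infty$ gives a Liouville theorem.

\begin{cor}\label{liou}
Let $M$ be an $RCD(0,N)$-space and $X$ a $CAT(1)$-space. A harmonic map $u:M\to X$ with image in the open ball $B_{\pi/2}(Q)$ is constant if $N\le6$. If $N>6$, it is constant provided that
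\[
\liminf_{R\to\infty}R^{-N/(N-1)}\sup_{B_R(x_0)}\frac1{\cos d_X(Q,u)}=0.
\]
\end{cor}

For maps from $\R^n$, $n\le6$, into an open hemisphere, this is a theorem of Schoen--Uhlenbeck \cite{SU}. For smooth manifolds with $Ric\ge0$ and smooth targets, Kunikawa--Sakurai \cite{KuS} obtained the conclusion when $1/\cos d_X(Q,u)=o(R)$. To our knowledge, both parts of Corollary \ref{liou} are new even in that smooth setting.

\begin{rem}\label{sharp}
For every $n\ge7$ there is a non-constant harmonic map from $\R^n$ into an open hemisphere \cite{JK,SU}, so six is the optimal dimension. The same map shows that an estimate with the factor $(\cos\sqrt\kappa\rho)^{-\theta}$ requires $\theta\ge1/\gamma_n=1-2/n+O(n^{-2})$, where
\[
\gamma_n=\tfrac12\big(n-2-\sqrt{n^2-8n+8}\big);
\]
see the end of Section \ref{secgrad}. We do not determine the best exponent for $n\ge7$: it lies between $1/\gamma_n$ and $1-1/n$. Nor do we decide whether the uniform estimate holds for $6<N<7$.
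\end{rem}

\subsection{The full Bochner inequality}

For a smooth harmonic map, with $Ric\ge K$ on the domain and $\sec\le\kappa$ on the target, the formula of Eells--Sampson \cite{ES} gives
\begin{equation}\label{ES}
\tfrac12\Delta e_u\ge|\nabla du|^2+Ke_u-\kappa\big(e_u^2-|g_u|^2\big).
\end{equation}
Two partial versions are known for singular targets. On smooth domains, Freidin \cite{F} and Freidin--Zhang \cite{FZ} proved \eqref{ES} without the Hessian term. In \cite{ZZZ} a positive term is retained, but the energy density is replaced by the Lipschitz constant:
\[
\tfrac12\Delta\Lip^2u\ge|\nabla\Lip u|^2+K\Lip^2u-\kappa\,e_u\Lip^2u\qquad(\kappa\ge0).
\]
It is this second version that was extended to $RCD$ domains in \cite{MS,G22,GGZZ,Gen}. We know of no earlier Bochner inequality for $e_u$ on such domains, and it is observed in \cite{MS} that no notion of Hessian was available.

We define the Hessian through its tangential and normal parts. Put $A=g_u^{1/2}$, and let $A^{-1}$ be its inverse on its range, extended by zero on its kernel. Let $P_t$ be the heat flow of $M$, with kernel $p_t$, and let $\cD=\{P_tw:\ t>0,\ w\in L^2\cap L^\infty\}$.

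A \emph{tangential Hessian} of $u$ is an $L^2_{\rm loc}$ field $T$ of symmetric bilinear maps, with values in the range of $A$, such that for all $v\in\cD$ we have $g_u(\nabla v,\nabla v)\in W^{1,2}_{\rm loc}$ and
\begin{equation}\label{defT}
\partial_\xi\big[g_u(\nabla v,\nabla v)\big]=2\ip{T(\xi,\nabla v)}{A\nabla v}+2g_u(\nabla_\xi\nabla v,\nabla v)
\end{equation}
for all vector fields $\xi$. There is at most one such $T$. Indeed, for a difference $T'$ of two of them, $\ip{T'(\xi,\eta)}{A\eta'}$ is symmetric in $\xi,\eta$ and antisymmetric in $\eta,\eta'$, so it vanishes.

For the \emph{normal part}, put
\begin{gather*}
\ell(x,y)=d_X^2\big(u(x),u(y)\big)-\Big|A(x)^{-1}\nabla_x\tfrac12d_X^2\big(u(x),u(y)\big)\Big|^2,\\
|\nabla^\perp du|^2(x)=\liminf_{t\to0}\frac1{2t^2}\int_{B_r(x)}\ell(x,y)\,p_t(x,y)\dm(y).
\end{gather*}
This is non-negative by Lemma \ref{proj}, and independent of the small radius $r$. Finally, set
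\[
|\nabla du|^2=|T|^2+|\nabla^\perp du|^2.
\]

For a smooth harmonic map between Riemannian manifolds, this is the classical quantity. In that case $T$ is the component of $\nabla du$ tangent to the image of $du$. If $B$ is the remaining component, then $\ell(x,\exp_x\xi)=\frac14|B(\xi,\xi)|^2+O(|\xi|^5)$. Since $\tr B=0$, the Gaussian mean of this is $2t^2|B|^2+o(t^2)$.

\begin{thm}\label{bochner}
Let $\kappa\in\R$, let $\Omega\subset M$ be open, and let $u:\Omega\to X$ be harmonic. Then $e_u\in W^{1,2}_{\rm loc}(\Omega)$, the tangential Hessian $T$ exists, $|\nabla du|\in L^2_{\rm loc}(\Omega)$, and
\begin{equation}\label{main}
\frac12\Delta e_u\ge|\nabla du|^2+\frac{|\tr T|^2}{N-n}+Ke_u-\kappa\big(e_u^2-|g_u|^2\big)
\end{equation}
in the sense of distributions. If $N=n$, then $\tr T=0$ and the quotient is omitted. Moreover, $|du|\in W^{1,2}_{\rm loc}(\Omega)$ and
\begin{equation}\label{kato}
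\frac12\Delta e_u\ge\frac N{N-1}\big|\nabla|du|\big|^2+Ke_u-\kappa\big(e_u^2-|g_u|^2\big).
\end{equation}
\end{thm}

Inequality \eqref{main} is an equality for every smooth harmonic map from an Einstein manifold with $Ric=K$ into a space form of curvature $\kappa$.

\subsection{Outline of the proofs}

We do not use the Hopf--Lax semigroup, on which \cite{ZZZ,MS,G22,GGZZ} rely. Instead, for almost every $x$, we project $u$ onto its tangent plane at $x$. This gives a map $F_x:M\to\R^n$ whose differential is, up to a small error, dominated by that of $u$. The linear heat flow of $F_x$ can then be studied by Bakry--\'Emery interpolation.

The difficulty is that $F_x$ is not harmonic. Its Laplacian involves the derivative in $x$ of a non-negative measure $\mu_x$, which is the excess in the Laplacian comparison for $d_X(u(x),u(\cdot))$. In Section \ref{secasy} we use the sign of $\mu_x$ in a bootstrap to show that $F_x$ is almost harmonic near $x$. In Section \ref{secboch} we obtain $T$ as a weak limit of the Hessians of $P_tF_x$, and we derive \eqref{main} by expanding the inequality $\ell\ge0$ to second order in $t$.

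In Section \ref{secgrad} we combine \eqref{main} with a stability inequality, in the manner of Schoen--Simon--Yau \cite{SSY} and Schoen--Uhlenbeck \cite{SU}. With a power of $e_u$ as the test function, \eqref{kato} falls just short of $N=6$. We reach $N=6$ with a test function that also depends on $|g_u|^2$, and this needs the tensor $T$.

\section{Preliminaries}

\subsection{The heat flow}

We use the calculus of \cite{G18} and the constancy of the dimension \cite{BS}. Fix a measurable orthonormal frame. Tensors then become arrays of functions, on which $P_t$ acts componentwise. Write $\Var_tw=P_t|w|^2-|P_tw|^2$. All times are small. The constants $C$ and $\Lambda$ may increase from line to line, and $O(t^\infty)$ means $O(t^k)$ for every $k$.

By \cite{JLZ}, for every $\epsilon>0$ the functions $p_t$ and $\sqrt t|\nabla_xp_t|$ are at most $C\m(B_{\sqrt t}(x))^{-1}\exp\big(-\frac{d^2(x,y)}{(4+\epsilon)t}\big)$, and $p_t$ satisfies the corresponding lower bound with $4-\epsilon$. Together with the semigroup law, this gives, for $k\ge0$ and $\varepsilon t\le s\le t$,
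\begin{equation}\label{gauss}
\big(1+d/\sqrt t\big)^kp_s+\sqrt t\,|\nabla_xp_s|+t|\partial_sp_s|\le C_{\varepsilon,k}\,p_{\Lambda t}.
\end{equation}
It also gives $\int|\nabla_xp_t|^3p_t^{-2}\dm(y)\le Ct^{-3/2}$. Hence, by H\"older's inequality,
\begin{equation}\label{rev}
|\nabla P_tw|\le Ct^{-1/2}\big(P_t|w|^{3/2}\big)^{2/3},\qquad|\nabla P_tw|^2\le Ct^{-1}\Var_tw.
\end{equation}

For a scalar or vector-valued function $w$, put
\[
\cH(w)=|\Hess w|^2+\frac{|\tr\Hess w-\Delta w|^2}{N-n}.
\]
If $N=n$, then $\tr\Hess w=\Delta w$ and the last term is omitted. Let $w\in W^{1,2}$ and $w_s=P_{t-s}w$. For $0<s\le t$ we have
\begin{gather}
|\nabla P_tw|\le{\rm e}^{-Kt}P_t|\nabla w|,\label{BE}\\
P_s|\nabla w_s|^2\ge|\nabla P_tw|^2+2\int_0^sP_\sigma\big(K|\nabla w_\sigma|^2+\cH(w_\sigma)\big)\dd\sigma,\label{BL}\\
\Var_tw=2\int_0^tP_s|\nabla w_s|^2\dd s.\label{var}
\end{gather}
Here \eqref{BE} is from \cite{Sav}, and \eqref{BL} is the integrated form of Han's inequality $\Gamma_2(w)\ge K|\nabla w|^2+\cH(w)$ \cite{Han}.

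We shall evaluate these relations at $x$ for functions $w$ that depend on $x$. To justify this, define $\nabla P_tw(x)=\int w\,\nabla_xp_t(x,\cdot)\dm$. For fixed $x$ and fixed times, each relation is preserved under limits in $W^{1,2}$, which is separable. So, for almost every $x$, it holds for all $w\in W^{1,2}$ simultaneously. Adding a constant to $w$ is harmless.

By the strong continuity of $P_t$, for $w\in L^2+L^\infty$,
\begin{equation}\label{freeze}
P_t|w-w(x)|^2(x)\to0\quad\text{in }L^1_{\rm loc}\text{ as }t\to0.
\end{equation}
Each $v\in\cD$ is a test function in the sense of \cite{G18}, and $|\nabla P_tv-\nabla v|\le Ct$. The gradients of a countable subfamily of $\cD$ span almost every tangent space. A \emph{cut-off} is a non-negative, compactly supported Lipschitz function with bounded Laplacian. Cut-offs with scale-invariant bounds exist by \cite{MN}.

\subsection{Harmonic maps}\label{ssmaps}

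Let $u:\Omega\to X$ be locally Lipschitz. By \cite{GT,DGPS}, its approximate metric differential exists almost everywhere and is a Hilbert seminorm $\xi\mapsto g_u(\xi,\xi)^{1/2}=|A\xi|$. The Korevaar--Schoen energy \cite{KS} is $\frac1{n+2}\int e_u\dm$. If $f$ is Lipschitz on the image of $u$, with asymptotic Lipschitz constant ${\rm lip}_af$, then
\begin{equation}\label{chain}
|\partial_\xi(f\circ u)|\le({\rm lip}_af)(u)\,|A\xi|\quad\text{a.e.}
\end{equation}

We call $u$ \emph{harmonic} if every point has a neighborhood in which $u$ minimizes the energy among compactly supported, uniformly small Lipschitz variations. This includes all smooth harmonic maps. It also includes every energy minimizer with image in a ball of radius less than $\pi/(2\sqrt\kappa)$, because such maps are locally Lipschitz \cite{KS,Ser,MS,G22,Gen}.

Let $\sn''+\kappa\sn=0$, with $\sn(0)=0$ and $\sn'(0)=1$, and put $H(r)=\int_0^r\sn$. Then $\sn'=1-\kappa H$ and $\sn^2=2H-\kappa H^2$. The law of cosines in the model plane reads
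\begin{equation}\label{cos}
H(c)=H(a-b)+\sn a\,\sn b\,(1-\cos\gamma).
\end{equation}
The next lemma is known; see \cite{Ser} and \cite[Lemma 3.19]{GGZZ}. We recall the proof in order to cover all $\kappa$.

\begin{lem}\label{lap}
Let $u$ be harmonic and $P\in X$. On the set where $a=d_X(P,u)<\pi/(2\sqrt\kappa)$, we have $\Delta H(a)\ge(1-\kappa H(a))\,e_u$.
\end{lem}

\begin{proof}
Let $\eta\ge0$ be Lipschitz with small support. Let $u_\epsilon$ be the point of the geodesic from $P$ to $u$ at distance $a_\epsilon=a-\epsilon\eta\sn a$ from $P$. Denote values at a second point by primes. Triangle comparison and \eqref{cos} give
\[
H\big(d_X(u_\epsilon,u_\epsilon')\big)\le H(a_\epsilon-a_\epsilon')+\frac{\sn a_\epsilon\sn a_\epsilon'}{\sn a\,\sn a'}\Big(H\big(d_X(u,u')\big)-H(a-a')\Big).
\]
Taking metric differentials and traces, we get
\begin{align*}
e_{u_\epsilon}&\le|\nabla a_\epsilon|^2+\frac{\sn^2a_\epsilon}{\sn^2a}\big(e_u-|\nabla a|^2\big)\\
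&=e_u-2\epsilon\big(\eta\,\sn'(a)e_u+\ip{\nabla H(a)}{\nabla\eta}\big)+O(\epsilon^2).
\end{align*}
The claim follows from minimality.
\end{proof}

\subsection{Projection onto the tangent plane}

Theorem \ref{bochner} is local. Given $o\in\Omega$, choose a closed ball $X_0$ centered at $u(o)$, of diameter less than $\pi/(2\sqrt\kappa)$; it is convex. Away from $o$, contract $u$ along geodesics to $u(o)$. Until the end of Section \ref{secboch} we may therefore assume that $u:M\to X_0$ is Lipschitz, constant outside a bounded set, and harmonic on a bounded neighborhood $U$ of $o$. Put
\[
h(x,y)=h_x(y)=H\big(d_X(u(x),u(y))\big).
\]

\begin{lem}\label{proj}
For almost every $x$ there is a Lipschitz map $F_x:M\to{\rm range}\,A(x)\subset\R^n$, constant outside a bounded set, such that
\begin{gather}
A(x)F_x(y)=-\nabla_xh(x,y),\qquad|F_x(y)|\le\sn d_X\big(u(x),u(y)\big),\label{F1}\\
g^x:=(dF_x)^{\top}dF_x\le\big(1+Cd^2(x,\cdot)\big)g_u\quad\text{a.e.}\label{F2}
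\end{gather}
The Lipschitz constants of the maps $F_x$ are uniformly bounded.
\end{lem}

\begin{proof}
For $z\in X_0$ put $H_z=H(d_X(z,\cdot))$. Let $z,z',w\in X_0$, $a=d_X(w,z)$, $b=d_X(w,z')$, and $f=H_z-H_{z'}$. Consider a unit speed geodesic from $w$ that makes angles $\alpha,\beta$ with the geodesics to $z,z'$. By the first variation formula \cite[II.3.6]{BH}, the derivative of $f$ along it is $\sn b\cos\beta-\sn a\cos\alpha$. Now $|\alpha-\beta|$ is at most the comparison angle $\gamma$ at $w$. So the square of this derivative is at most
\[
\sn^2a+\sn^2b-2\sn a\sn b\cos\gamma=2H\big(d_X(z,z')\big)-\kappa f(w)^2,
\]
where we used \eqref{cos}. The right side is continuous in $w$, so it bounds $({\rm lip}_af)^2(w)$. Also ${\rm lip}_aH_z\le\sn d_X(z,\cdot)$.

For $z$ in a countable dense subset of $u(M)$, put $\Pi_x(z)=-A(x)^{-1}\nabla(H_z\circ u)(x)$. By \eqref{chain}, for almost every $x$ these gradients lie in the range of $A(x)$, and
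\begin{gather*}
|\Pi_x(z)|\le\sn d_X(u(x),z),\\
|\Pi_x(z)-\Pi_x(z')|^2\le2H\big(d_X(z,z')\big)-\kappa(H_z-H_{z'})^2(u(x)).
\end{gather*}
Thus $\Pi_x$ extends to a Lipschitz map on $u(M)$, whose squared asymptotic Lipschitz constant at $z$ is at most $1+Cd_X^2(u(x),z)$. Set $F_x=\Pi_x\circ u$. To obtain \eqref{F2}, apply \eqref{chain} to $\ip\theta{\Pi_x}$ for a countable dense set of unit vectors $\theta$.
\end{proof}

\section{Asymptotic mean value estimates}\label{secasy}

In an expression containing $F_x$, the letter $A$ means $A(x)$, and $P_t$, $\Delta$, $d$ act on the other variable. By Lemma \ref{lap}, for every $x\in M$,
\begin{equation}\label{mu}
\Delta h_x=(1-\kappa h_x)e_u\,\m+\mu_x\quad\text{on }U,
\end{equation}
where $\mu_x\ge0$ is a Radon measure whose mass on compact sets is bounded uniformly in $x$. For a cut-off $\varphi$ in $U$, put
\[
\omega_\varphi(t)=\int_M\int\varphi(y)p_t(x,y)\dd\mu_x(y)\dm(x).
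\]
Let $V\Subset V'\Subset U$ be open, and let $\zeta\le1$ be a cut-off in $U$ that equals $1$ near $\overline{V'}$. The derivatives of $\zeta$ vanish there, so the Gaussian bounds give
\begin{equation}\label{loc}
\Delta P_\tau h_x(y)=P_\tau\big(\zeta(1-\kappa h_x)e_u+\zeta\mu_x\big)(y)+O(\tau^\infty),\qquad x\in M,\ y\in V'.
\end{equation}

\begin{lem}\label{almost}
For $s,\tau\in[\varepsilon t,t]$,
\[
\int_VP_s|A\Delta P_\tau F_x|(x)\dm(x)\le C_\varepsilon t^{-1/2}\big(t+\omega_\zeta(\Lambda t)\big).
\]
\end{lem}

\begin{proof}
Put $a(x,y)=\Delta P_\tau h_x(y)=\int\partial_\tau p_\tau(y,z)h(x,z)\dm(z)$. Then $A\Delta P_\tau F_x(y)=-\nabla_xa(x,y)$. Since $h\le Cd^2$ and $\nabla_xh$ is bounded, \eqref{gauss} gives
\[
|a|\le C\big(1+d^2(x,y)/t\big),\qquad|a|+|\nabla_xa|\le C/t.
\]
For $y\in V'$ define
\[
b_y(x)=\zeta(x)\big(a(x,y)-P_\tau(\zeta e_u)(y)\big).
\]
By Fubini's theorem, the integral to be estimated is at most $\int_{V'}P_s|\nabla b_y|(y)\dm(y)+O(t^\infty)$.

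By \eqref{loc},
\[
|b_y(x)|\le\zeta(x)P_\tau(\zeta\mu_x)(y)+C\big(t+d^2(x,y)\big).
\]
Next apply \eqref{mu} in the variable $x$. As $\partial_\tau p_\tau(y,\cdot)$ has mean zero, we get
\[
\Delta_xa=-\kappa a\,e_u\m+\int\partial_\tau p_\tau(y,z)\,\mu_z\dm(z)\quad\text{on }U.
\]
The derivatives of $\zeta$ are supported at a fixed distance from $y$. Hence, as measures,
\[
|\Delta b_y|\le C\big(1+d^2(\cdot,y)/t\big)\m+\frac Ct\,\zeta\int p_{\Lambda t}(y,z)\,\mu_z\dm(z).
\]
The semigroup law and \eqref{gauss} now yield, with a larger $\Lambda$ on the right,
\begin{equation}\label{bb}
\int_{V'}P_{\Lambda t}\big(|b_y|+t|\Delta b_y|\big)(y)\dm(y)\le C\big(t+\omega_\zeta(\Lambda t)\big).
\end{equation}

Finally, $b_y=P_tb_y-\int_0^tP_\sigma\Delta b_y\dd\sigma$, so
\[
|\nabla b_y|\le Ct^{-1/2}P_{\Lambda t}|b_y|+C\int_0^t\sigma^{-1/2}P_{\Lambda\sigma}|\Delta b_y|\dd\sigma.
\]
Applying $P_s$ and using \eqref{gauss} gives $P_s|\nabla b_y|\le Ct^{-1/2}P_{\Lambda t}(|b_y|+t|\Delta b_y|)$. Together with \eqref{bb}, this proves the lemma.
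\end{proof}

Write $D_t(x)=dP_tF_x(x)$, an $n\times n$ matrix.

\begin{prop}\label{boot}
For every cut-off $\varphi$ in $U$ and every $V\Subset U$, the following hold as $t\to0$.
\begin{enumerate}
\item[(a)] $\omega_\varphi(t)=O(t)$ and $\int_V|D_t-A|^2\dm=O(t)$.
\item[(b)] $\int_V|AP_tF_x(x)|\dm(x)=O(t^{3/2})$.
\item[(c)] $t^{-1}P_th_x(x)\to e_u(x)$ in $L^1(V)$.
\item[(d)] $\int\varphi|D_t|^2\dm\ge\int\varphi e_u\dm+2\omega_\varphi(t)-2\kappa t\int\varphi e_u^2\dm-o(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Test \eqref{mu} for $h_y$ with $\varphi\,p_t(\cdot,y)$, and integrate over $y\in M$. By \eqref{F1},
\[
\int\varphi\ip A{D_t}\dm+J_\varphi(t)=\int\varphi e_u\big(1-\kappa P_th_x(x)\big)\dm+\omega_\varphi(t),
\]
where $J_\varphi(t)=\int\ip{\nabla\varphi}{AP_tF_x(x)}\dm$. Since $|A|^2=e_u$, this says that
\begin{equation}\label{id}
\begin{split}
\int\varphi\big(|D_t|^2-e_u\big)\dm={}&\int\varphi|D_t-A|^2\dm+2\omega_\varphi(t)\\
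&-2J_\varphi(t)-2\kappa\int\varphi e_uP_th_x(x)\dm.
\end{split}
\end{equation}
By \eqref{BE} and \eqref{F2}, $|D_t|^2\le P_te_u+Ct$. Moreover $|P_t\varphi-\varphi|\le Ct$ and $P_th_x(x)\le Ct$. Therefore
\begin{equation}\label{it1}
\int\varphi|D_t-A|^2\dm+2\omega_\varphi(t)\le Ct+2|J_\varphi(t)|.
\end{equation}
On the other hand, $F_x(x)=0$, so $P_tF_x(x)=\int_0^tP_{\sigma/2}\Delta P_{\sigma/2}F_x(x)\dd\sigma$. Lemma \ref{almost} gives
\begin{equation}\label{it2}
\int_V|AP_tF_x(x)|\dm\le C\int_0^t\sigma^{-1/2}\big(\sigma+\omega_\zeta(\Lambda\sigma)\big)\dd\sigma.
\end{equation}

We now iterate. From $|F_x|\le Cd(x,\cdot)$ we get $J_\varphi=O(t^{1/2})$. By \eqref{it1}, $\omega_\varphi=O(t^{1/2})$ for \emph{every} cut-off, in particular for $\zeta$. Then \eqref{it2}, with $V\supset{\rm supp}\,\varphi$, gives $J_\varphi=O(t)$, and \eqref{it1} gives (a). A second use of \eqref{it2} gives (b).

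For (c), write $P_th_x(x)=\int_0^t\Delta P_\sigma h_x(x)\dd\sigma$. By \eqref{loc} and (a), the integrand tends to $e_u$ in $L^1(V)$ as $\sigma\to0$. Finally, (d) follows from \eqref{id}, (b) and (c).
\end{proof}

Next we show that Gram matrices almost commute with the heat flow. For a Lipschitz map $W:M\to\R^k$ with gradient in $L^2$, put $\Gamma(W)=(\ip{\nabla W^a}{\nabla W^b})_{a,b}$ and
\[
\delta_\tau(W)=P_\tau|dW|^2-{\rm e}^{2K\tau}|dP_\tau W|^2\ge0.
\]

\begin{lem}\label{gram}
We have $|P_\tau\Gamma(W)-{\rm e}^{2K\tau}\Gamma(P_\tau W)|\le\delta_\tau(W)$ and $\Var_\tau\Gamma(W)\le C\delta_\tau(W)$, where $C$ depends on $k$ and on the Lipschitz constant of $W$.
\end{lem}

\begin{proof}
Let $\theta$ be a unit vector and $w=\ip\theta W$. By \eqref{BE}, $\delta_\tau(w)\ge\Var_\tau|\nabla w|\ge0$. So the matrix in the first claim is non-negative, and its trace is $\delta_\tau(W)$. It follows that $\Var_\tau(|\nabla w|^2)\le C\Var_\tau|\nabla w|\le C\delta_\tau(W)$. Polarization gives the second claim.
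\end{proof}

Fix $v\in\cD$ and let $W=(F_x,v)$. For $0\le s\le t$ and $\tau=t-s$, put
\[
G_s=P_\tau F_x,\qquad\Gamma_s=\Gamma(P_\tau W),\qquad\cE_s=\delta_\tau(W)+P_\tau|g_u-g^x|+t.
\]
These functions also depend on $x$ and $t$, and $\Gamma_s,\cE_s$ are uniformly bounded. We claim that
\begin{equation}\label{defect}
P_s\cE_s(x)\le\cE_0(x),\qquad\int_V\cE_0(x)\dm(x)\le Ct.
\end{equation}
The first inequality follows from \eqref{BE}. For the second, \eqref{F2} gives $|g_u-g^x|\le e_u-|dF_x|^2+Cd^2(x,\cdot)$. Hence
\[
0\le\cE_0(x)\le P_te_u(x)-|D_t(x)|^2+\delta_t(v)(x)+Ct.
\]
Integrate this against a cut-off, and use Proposition \ref{boot}(d) together with $\int_M\delta_t(v)\dm=O(t)$.

Let $f$ be one of the functions $e_u$, $|g_u|^2$, $g_u(\nabla v,\nabla v)$. If $g_u$ is replaced by $g^x$, then $f$ becomes a polynomial $\Psi(\Gamma_t)$. In the three cases, $\Psi(\Gamma)$ is $\sum_a\Gamma_{aa}$, $\sum_{a,b}\Gamma_{ab}^2$ and $\sum_a\Gamma_{a,n+1}^2$, with $a,b\le n$. Thus $|f-\Psi(\Gamma_t)|\le C|g_u-g^x|$. Taylor's formula gives $|P_\tau\Psi(\Gamma_t)-\Psi(P_\tau\Gamma_t)|\le C\Var_\tau\Gamma_t$. By Lemma \ref{gram}, therefore,
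\begin{equation}\label{commute}
|P_\tau f-\Psi(\Gamma_s)|\le C\cE_s,\qquad\Var_tf(x)\le C\cE_0(x).
\end{equation}

\begin{prop}\label{reg}
\begin{enumerate}
\item[(a)] The functions $e_u$, $|g_u|^2$ and $g_u(\nabla v,\nabla v)$ belong to $W^{1,2}_{\rm loc}(U)$.
\item[(b)] $P_s|dG_s-A(x)|^2(x)\to0$ in $L^1(V)$ as $t\to0$, uniformly in $s\in(0,t)$.
\item[(c)] $t^{-1}P_t|AF_x|^2(x)\to2|g_u|^2(x)$ in $L^1(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{rev}, \eqref{commute} and \eqref{defect}, $\nabla P_tf$ is bounded in $L^2(V)$ as $t\to0$.

(b) By Lemma \ref{gram}, $|\Gamma_s-P_\tau\Gamma_t|\le C\cE_s$. By Jensen's inequality, $P_s|P_\tau\Gamma_t-P_t\Gamma_t(x)|^2(x)\le\Var_t\Gamma_t(x)$. Hence $P_s|\Gamma_s-\Gamma_0(x)|^2(x)\le C\cE_0(x)$. The last column of $\Gamma_s$ contains $dG_s\nabla P_\tau v=dG_s\nabla v+O(t)$. The corresponding part of $\Gamma_0(x)$ is $D_t\nabla P_tv$, which tends to $A\nabla v$ in $L^2(V)$. With \eqref{freeze} we obtain
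\[
P_s\big|(dG_s-A(x))\nabla v(x)\big|^2(x)\to0\quad\text{in }L^1(V).
\]
The matrices are bounded, and countably many $\nabla v$ span almost every tangent space. This proves (b).

(c) By \eqref{var}, $P_t|AF_x|^2=|AP_tF_x|^2+2\int_0^tP_s|A\,dG_s|^2\dd s$. At $x$, the first term is $O(t^2)$ in $L^1(V)$, by Proposition \ref{boot}(b) and $|P_tF_x(x)|\le C\sqrt t$. Now use (b) and $A^2=g_u$.
\end{proof}

\section{The Bochner inequality}\label{secboch}

\subsection{The tangential Hessian}

Write $\cH_T=|T|^2+|\tr T|^2/(N-n)$, omitting the last term if $N=n$.

\begin{prop}\label{hess}
The tangential Hessian $T$ exists on $U$, and $\tr T=0$ if $N=n$. For every cut-off $\varphi$ in $U$,
\begin{equation}\label{lsc}
\liminf_{t\to0}\frac2{t^2}\int\varphi(x)\int_0^t(t-s)P_s\cH(G_s)(x)\dd s\dm(x)\ge\int\varphi\,\cH_T\dm.
\end{equation}
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$. For a family of functions $Z_s$, which may depend on $x$ and $t$, define the average
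\[
\av Z(x)=\frac2{(1-2\varepsilon)t^2}\int_{\varepsilon t}^{(1-\varepsilon)t}(t-s)P_sZ_s(x)\dd s.
\]
By \eqref{BL}, $\int_0^tP_s\cH(G_s)(x)\dd s\le C\cE_0(x)$. So $\av{\cH(G)}$ is bounded in $L^1(V)$, and $T_t=\av{\Hess G}$ is bounded in $L^2(V)$. Each $T_t$ is symmetric and takes values in the range of $A$. Let $T$ be a weak limit along a sequence $t\to0$.

(i) \emph{$T$ satisfies \eqref{defT}.} Let $v,v'\in\cD$, $f=g_u(\nabla v,\nabla v)$ and $w_s=|dG_s\nabla v|^2$. By \eqref{commute}, $|P_{t-s}f-w_s|\le C\cE_s$. For $s\ge\varepsilon t$, \eqref{rev} and \eqref{defect} give
\[
|\nabla P_tf-\nabla P_sw_s|(x)\le Ct^{-1/2}\cE_0(x)^{2/3},
\]
which is $O(t^{1/6})$ in $L^1(V)$. The quadratic form $\delta_s$ is non-negative, so by the Cauchy--Schwarz inequality
\[
\big|P_s\ip{\nabla w_s}{\nabla v'}-{\rm e}^{2Ks}\ip{\nabla P_sw_s}{\nabla P_sv'}\big|\le\big(P_s|\nabla w_s|^2\big)^{1/2}\delta_s(v')^{1/2}.
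\]
Here $|\nabla w_s|\le C(|\Hess G_s|+|\Hess v|)$ and $\int\delta_s(v')\dm=O(t)$. Also $\nabla P_tf\to\nabla f$ in $L^2(V)$, by Proposition \ref{reg}(a). Consequently
\[
\av{\ip{\nabla w}{\nabla v'}}\to\ip{\nabla f}{\nabla v'}\quad\text{in }L^1(V).
\]
On the other hand,
\[
\ip{\nabla w_s}{\nabla v'}=2\ip{\Hess G_s(\nabla v',\nabla v)+dG_s\nabla_{\nabla v'}\nabla v}{dG_s\nabla v}.
\]
In this formula, replace $dG_s$ by $A(x)$, and replace $\nabla v$, $\nabla v'$, $\Hess v$ by their values at $x$. By Proposition \ref{reg}(b), \eqref{freeze} and the Cauchy--Schwarz inequality, this changes the average by $o(1)$ in $L^1(V)$. Passing to the weak limit gives \eqref{defT} for $\xi=\nabla v'$, and hence for all $\xi$. By uniqueness, $T$ does not depend on the sequence, on $\varepsilon$, or on $V$.

(ii) \emph{The lower bound.} By Lemma \ref{almost} and Proposition \ref{boot}(a), $A\av{\Delta G}\to0$ in $L^1(V)$. Since $\av{\Delta G}$ lies in the range of $A$, it tends to $0$ in $L^1$ on each set $V\cap\{|A^{-1}|\le k\}$. If $N=n$, then $\tr T_t=\av{\Delta G}$, and so $\tr T=0$. If $N>n$, Jensen's inequality gives
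\[
\av{\cH(G)}\ge|T_t|^2+\frac{|\tr T_t-\av{\Delta G}|^2}{N-n}.
\]
Thus $\tr T_t-\av{\Delta G}$ is bounded in $L^2(V)$ and converges weakly to $\tr T$. In both cases, weak lower semicontinuity gives \eqref{lsc} with a factor $1-2\varepsilon$ on the right. Let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{katolem}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $g_u$. Let $\alpha,\beta$ be measurable functions, and put $c_j=\alpha+\beta\lambda_j$. Then, almost everywhere,
\[
\Big|\alpha\nabla e_u+\frac\beta2\nabla|g_u|^2\Big|^2\le4\max_k\Big(\frac12\sum_{j\ne k}c_j^2\lambda_j+\frac{N-1}Nc_k^2\lambda_k\Big)\cH_T.
\]
\end{lem}

\begin{proof}
Take $v_1,\dots,v_n\in\cD$, and put $S=(\ip{\nabla v_i}{\nabla v_j})$ and $B=(g_u(\nabla v_i,\nabla v_j))$. We have the identities
\[
e_u\det S=\tr({\rm adj}(S)B),\qquad|g_u|^2(\det S)^2=\tr\big(({\rm adj}(S)B)^2\big)
\]
between bounded $W^{1,2}_{\rm loc}$ functions. Differentiate them using \eqref{defT}. On $\{\det S>0\}$ the terms containing $\Hess v_i$ cancel, exactly as in the smooth case, and countably many such sets cover almost every point. In an orthonormal eigenbasis of $g_u$, the result is
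\[
\alpha\,\partial_ke_u+\frac\beta2\partial_k|g_u|^2=2\sum_jc_j\sqrt{\lambda_j}\,T^j_{kj}.
\]
Since $T^k_{kk}=\tr T^k-\sum_{j\ne k}T^k_{jj}$, the Cauchy--Schwarz inequality gives
\[
\frac{(T^k_{kk})^2}{N-1}\le\sum_{j\ne k}(T^k_{jj})^2+\frac{(\tr T^k)^2}{N-n}.
\]
As $T$ is symmetric, it follows that
\[
\cH_T\ge\sum_k\Big(2\sum_{j\ne k}(T^j_{kj})^2+\frac N{N-1}(T^k_{kk})^2\Big).
\]
Apply the Cauchy--Schwarz inequality once more for each $k$, and sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{bochner}}

Let $\varphi$ be a cut-off supported in $V$. Put
\[
k_x(y)=\sn^2d_X\big(u(x),u(y)\big)=2h_x(y)-\kappa h_x(y)^2,\qquad\nu_x=k_x-|F_x|^2\ge0.
\]
Then $\nu_x(y)=(\sn d_X/d_X)^2\,\ell(x,y)$, where $d_X=d_X(u(x),u(y))$. The factor tends to $1$ as $y\to x$, so
\begin{equation}\label{normal}
|\nabla^\perp du|^2(x)=\liminf_{t\to0}\frac{P_t\nu_x(x)}{2t^2}.
\end{equation}
We estimate the two terms of $\nu_x$ separately.

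(i) \emph{The term $k_x$.} By \eqref{mu} and the chain rule, on $U$,
\[
\Delta k_x=2e_u\m-2\kappa\big(k_xe_u+|\nabla h_x|^2\big)\m+2(1-\kappa h_x)\mu_x.
\]
As in \eqref{loc}, $\Delta P_\sigma k_x(x)=P_\sigma(\zeta\Delta k_x)(x)+O(\sigma^\infty)$ on $V$. Multiply by $\varphi(x)$ and integrate. The first term of $\Delta k_x$ contributes
\[
2\int\zeta e_uP_\sigma\varphi\dm=2\int\varphi e_u\dm+2\sigma\int e_u\Delta\varphi\dm+o(\sigma).
\]
In the other terms, we replace the weight $\varphi(x)\zeta(y)$ by $\varphi(y)$, and $1-\kappa h$ by $1$. The weight changes by at most $C\zeta(y)d(x,y)$. By \eqref{gauss} and Proposition \ref{boot}(a), the error is $O(\sigma^{3/2})$. The last term then contributes $2\omega_\varphi(\sigma)$. Since $\nabla h_x(y)=-A(y)F_y(x)$, the middle term contributes
\[
-2\kappa\int\varphi(y)\Big(e_u(y)P_\sigma k_y(y)+P_\sigma|A(y)F_y|^2(y)\Big)\dm(y).
\]
By Propositions \ref{boot}(c) and \ref{reg}(c), this equals $-4\kappa\sigma\int\varphi(e_u^2+|g_u|^2)\dm+o(\sigma)$. Integrating in $\sigma$, we obtain
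\begin{equation}\label{upper}
\begin{split}
\int\varphi P_tk_x(x)\dm={}&2t\int\varphi e_u\dm+2\int_0^t\omega_\varphi(\sigma)\dd\sigma\\
&+t^2\int\Big(e_u\Delta\varphi-2\kappa\varphi\big(e_u^2+|g_u|^2\big)\Big)\dm+o(t^2).
\end{split}
\end{equation}

(ii) \emph{The term $|F_x|^2$.} By \eqref{var} and \eqref{BL},
\[
P_t|F_x|^2(x)\ge2t|D_t(x)|^2+4\int_0^t(t-s)P_s\big(K|dG_s|^2+\cH(G_s)\big)(x)\dd s.
\]
Propositions \ref{boot}(d), \ref{reg}(b) and \ref{hess} then give
\begin{equation}\label{lower}
\begin{split}
\int\varphi P_t|F_x|^2(x)\dm\ge{}&2t\int\varphi e_u\dm+4t\,\omega_\varphi(t)\\
&+2t^2\int\varphi\big(Ke_u+\cH_T-2\kappa e_u^2\big)\dm-o(t^2).
\end{split}
\end{equation}

(iii) \emph{Conclusion.} Choose $t_j\to0$ such that $\omega_\varphi(t_j)/t_j$ tends to $\limsup_{t\to0}\omega_\varphi(t)/t$, which is finite. Then $2\int_0^{t_j}\omega_\varphi\le4t_j\omega_\varphi(t_j)+o(t_j^2)$. Subtract \eqref{lower} from \eqref{upper} and divide by $2t_j^2$. By \eqref{normal} and Fatou's lemma,
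\[
\int\varphi\Big(|\nabla^\perp du|^2+\cH_T+Ke_u-\kappa\big(e_u^2-|g_u|^2\big)\Big)\dm\le\frac12\int e_u\Delta\varphi\dm.
\]
Since $e_u\in W^{1,2}_{\rm loc}$, the weak form of this inequality extends to every bounded, non-negative $\chi\in W^{1,2}$ with compact support in $V$, through the approximation $\zeta P_\epsilon\chi$. A partition of unity gives \eqref{main} on $\Omega$.

Finally, take $\alpha=1$ and $\beta=0$ in Lemma \ref{katolem}. As $N\ge2$ or $n=1$, we get $|\nabla e_u|^2\le4\frac{N-1}Ne_u\cH_T$. Hence $|du|\in W^{1,2}_{\rm loc}$, and \eqref{kato} holds. \qed

\section{Yau's gradient estimates}\label{secgrad}

A $CAT(0)$-space is $CAT(\kappa)$ for every $\kappa>0$, so the case $\kappa=0$ of Theorem \ref{grad} follows by letting $\kappa\to0$. After rescaling $X$, we assume $\kappa=1$. We also assume $N\ge6$, since an $RCD(K,N)$-space with $N<6$ is $RCD(K,6)$. From now on, constants depend only on $N$, and we write $e=e_u$.

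Fix $x\in B_{R/2}(x_0)$, let $r=\min\{R/8,(K^-)^{-1/2}\}$, and write $B_r=B_r(x)$. We use the following standard form of Moser's iteration, which needs only volume doubling and the Sobolev--Poincar\'e inequality \cite{Raj,HK}. Let $W\ge0$ be a bounded $W^{1,2}$ function with $\Delta W\ge-fW$ on $B_r$, where $f\ge0$ and $r^2(\fint_{B_r}f^p)^{1/p}\le C_0$ for some $p>N/2$. Then, for every $q>0$,
\begin{equation}\label{moser}
\esssup_{B_{r/2}}W\le C(N,p,q,C_0)\Big(\fint_{B_r}W^q\dm\Big)^{1/q}.
\end{equation}

The function $\psi=\cos d_X(Q,u)$ is positive, and $\Delta\psi\le-e\psi$ by Lemma \ref{lap}. Testing with $\eta^2/\psi$ gives the stability inequality
\begin{equation}\label{stab}
\int e\,\eta^2\dm\le\int|\nabla\eta|^2\dm
\end{equation}
for bounded $\eta\in W^{1,2}$ with compact support in $B_R(x_0)$. Moreover,
\begin{equation}\label{energy}
\fint_{B_r}e\dm\le C\rho^2r^{-2}.
\end{equation}
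For $\rho\ge\pi/4$ this follows from \eqref{stab}. For $\rho<\pi/4$ it follows from $\int e\psi\eta\dm\le\int(1-\psi)\Delta\eta\dm$, where $\eta$ is a cut-off in $B_{2r}$ with $\eta=1$ on $B_r$ and $|\Delta\eta|\le Cr^{-2}$.

Since $|g_u|^2\ge e^2/N$, applying \eqref{kato} and the chain rule to $(e+\delta)^{1/2}$ gives, as $\delta\to0$,
\begin{equation}\label{sub}
\Delta|du|\ge-\big(K^-+(1-1/N)e\big)|du|.
\end{equation}

The next lemma is a variant of the argument of Ecker--Huisken \cite{EH}, which was used for harmonic maps in \cite{KuS}.

\begin{lem}\label{high}
If $\rho<\pi/2$, then $\esssup_{B_{r/2}}|du|\le C\rho\,r^{-1}(\cos\rho)^{-(1-1/N)}$.
\end{lem}

\begin{proof}
The function $(a,b)\mapsto a^Nb^{1-N}$ is convex for $a\ge0$, $b>0$. It increases in $a$ and decreases in $b$. So $W=|du|^N\psi^{1-N}$ satisfies
\[
\Delta W\ge-\big(NK^-+(N-1)e\big)W+(N-1)eW=-NK^-W.
\]
Apply \eqref{moser} with $q=2/N$, and use \eqref{energy} and $\cos\rho\le\psi\le1$.
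\end{proof}

Now let $N=6$. Where $e>0$, put $\sigma=|g_u|^2/e^2\in[1/6,1]$ and
\[
\Phi=\frac{15}{16}e-\frac{|g_u|^2}{8e}=\Big(\frac{15}{16}-\frac\sigma8\Big)e.
\]
Set $\Phi=0$ where $e=0$, and put $L=e\,\cH_T+\frac12|\nabla e|^2$.

\begin{lem}\label{test}
We have $\Phi\in W^{1,2}_{\rm loc}$, and
\[
\tfrac{13}{16}e\le\Phi\le e,\qquad e^2-|g_u|^2\le\Phi^2,\qquad|\nabla\Phi|^2\le0.95\,L.
\]
\end{lem}

\begin{proof}
The first two bounds are clear. The function $(\frac{15}{16}-\frac\sigma8)^2-(1-\sigma)$ is increasing on $[1/6,1]$ and equals $1/144$ at $\sigma=1/6$. This gives the third bound. By Lemma \ref{katolem}, the gradient of $|g_u|^2/(e+\delta)$ is at most $C(e\cH_T)^{1/2}$, uniformly in $\delta>0$. Hence $\Phi\in W^{1,2}_{\rm loc}$. Where $e>0$,
\[
\nabla\Phi=\Big(\frac12+\frac\sigma8\Big)\nabla e+Z,\qquad Z=\frac7{16}\nabla e-\frac{\nabla|g_u|^2}{8e}.
\]
Let $q_j=\lambda_j/e$ and $c_j=\frac7{16}-\frac{q_j}4$. Lemma \ref{katolem} with $N=6$ gives
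\[
|Z|^2\le\Big(2\sum_jc_j^2q_j+\frac43\max_kc_k^2q_k\Big)e\,\cH_T.
\]
Since $\sum q_j=1$ and $\sum q_j^3\le\sum q_j^2=\sigma$, we have $2\sum c_j^2q_j\le\frac{49}{128}-\frac5{16}\sigma$. The maximum of $\frac43(\frac7{16}-\frac q4)^2q$ on $[0,1]$ is $\frac{343}{5184}$, attained at $q=\frac7{12}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\nabla\Phi|^2&\le\Big(\frac{49}{128}-\frac{5\sigma}{16}+\frac{343}{5184}+2\Big(\frac12+\frac\sigma8\Big)^2\Big)L\\
&=\Big(\frac{113}{128}+\frac{343}{5184}-\frac\sigma{16}+\frac{\sigma^2}{32}\Big)L\le0.95\,L.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{low}
If $N=6$ and $\rho\le\pi/2$, then $\esssup_{B_{r/2}}|du|\le C/r$.
\end{lem}

\begin{proof}
Let $\epsilon=1/200$, and let $\eta\ge0$ be Lipschitz with support in $B_{2r}$. Put
\[
I=\int\eta^2e^{2\epsilon}L\dm,\quad J=\int\eta^2e^{1+2\epsilon}\Phi^2\dm,\quad E=\int\big(|\nabla\eta|^2+K^-\eta^2\big)e^{2+2\epsilon}\dm.
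\]
These integrals are finite by Theorem \ref{bochner}. By \eqref{main} and Lemma \ref{test}, $\frac12\Delta e\ge\cH_T-K^-e-\Phi^2$. Test this with $\eta^2e^{1+2\epsilon}$ and use Young's inequality to get
\[
I\le J+0.01\,I+CE.
\]
By Lemma \ref{test},
\[
|\nabla(e^\epsilon\Phi)|^2\le\big(\sqrt{0.95}+\sqrt2\,\epsilon\big)^2e^{2\epsilon}L\le0.97\,e^{2\epsilon}L.
\]
So \eqref{stab}, applied to $\eta e^\epsilon\Phi$, gives
\[
J\le0.98\,I+CE.
\]
Hence $I\le CE$ and $J\le CE$. With $p=3+2\epsilon$, this yields
\[
\int\eta^2e^p\dm\le C\int\big(|\nabla\eta|^2+K^-\eta^2\big)e^{p-1}\dm.
\]
Replace $\eta$ by $\eta^p$, where $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. H\"older's inequality and doubling give $r^2(\fint_{B_r}e^p)^{1/p}\le C$. Since $p>3=N/2$, we may apply \eqref{moser} to \eqref{sub} with $q=2$. The lemma then follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
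For $N>6$, use Lemma \ref{high}. For $N=6$, use Lemma \ref{high} if $\rho\le\pi/4$, and Lemma \ref{low} otherwise. Since $1/r\le8(1/R+\sqrt{K^-})$ and $x\in B_{R/2}(x_0)$ is arbitrary, the bound on $|du|$ follows. The bound on $\Lip u$ follows from \eqref{chain} and the local Sobolev-to-Lipschitz property, applied to the functions $d_X(P,u)$, $P\in X$.
\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
For $n\ge7$, consider the smooth rotationally symmetric harmonic map
\[
u(x)=\big(\tfrac x{|x|}\sin f(|x|),\ \cos f(|x|)\big)\in\mathbb S^n,\qquad f(0)=0,\quad f'(0)=1,
\]
of \cite{JK,SU}; its growth is also discussed in \cite{KuS}. In the variable $\log|x|$, the function $w=\pi/2-f$ solves
\[
w''+(n-2)w'+(n-1)\sin w\cos w=0.
\]
So $y=-w'/w$, which is small and positive near the origin, solves
\[
y'=y^2-(n-2)y+(n-1)\frac{\sin w\cos w}w.
\]
While $0<w<\pi/2$, the right side is positive at $y=0$. It is negative at $y=\gamma_n$, because $\gamma_n^2-(n-2)\gamma_n+(n-1)=0$. Hence $0<y<\gamma_n$ throughout. Therefore $f$ increases, stays below $\pi/2$, and satisfies $\cos f(R)\ge cR^{-\gamma_n}$ for $R\ge1$. An estimate with the factor $(\cos\rho)^{-\theta}$, $\theta\ge0$, on $B_R(0)$ would give $\sqrt n=|du|(0)\le CR^{\theta\gamma_n-1}$ for all $R\ge1$. This forces $\theta\ge1/\gamma_n$.
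\end{proof}

\end{document}
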